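\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\bf A Sharp Bound on the Statistical Complexity\\ of Many Traveling Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract:}
We study the statistical complexity of $N$ Gaussian densities of equal width that travel in $\R^d$ with arbitrary weights and velocities. It is at most $(e/2)^{d/2}$ times the squared ratio between the arithmetic and geometric means of their overlaps. The constant and the exponent are optimal. Hence, for every $N$ and $d$, a symmetric system is most complex at the instant when all its packets coincide. The proof rests on an inequality between the entropy of a Gaussian mixture and an entropic transport cost, which improves the Kolchinsky--Tracey upper bound for mixtures with a common covariance. For two packets, we prove that the minimum of complexity is unique and that the Gaussian is a borderline profile.

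\medskip
\noindent{\it Key--Words:} Statistical complexity, traveling densities, Gaussian mixtures, logarithmic Sobolev inequality

\section{Introduction}

Few exact results are available on the evolution of statistical complexity in time. Calbet and L\'opez-Ruiz followed it in a gas that relaxes to equilibrium \cite{calbet}. L\'opez-Ruiz and Sa\~nudo followed it while two copies of a one-dimensional density cross each other, for Gaussian, rectangular and triangular profiles \cite{source} and later for exponential and gamma profiles \cite{sequel}. Their Gaussian curve, obtained numerically, stays below the complexity of a single Gaussian and shows a minimum at a separation of $2.91$ widths.

The obstacle to a general result is that the entropy of a mixture has no closed form. It has been bounded by means of pairwise divergences \cite{kt} and total variation distances \cite{melbourne}, and recently approximated by means of overlap integrals \cite{lee}. The pairwise upper bound of \cite{kt} doubles the true entropy gain at small separations, so it cannot explain the curve of \cite{source} even for two packets. The bound $(e/2)^d$ on the complexity of log-concave densities, which follows from \cite{fmw}, does not cover general mixtures.

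Here we take any number of packets in any dimension,
\begin{equation}
\rho(x,t)=\sum_{i=1}^N \frac{w_i}{\sigma^d}\,g\Big(\frac{x-v_it}{\sigma}\Big),
\qquad g(x)=(2\pi)^{-d/2}e^{-|x|^2/2},
\label{system}
\end{equation}
with velocities $v_i\in\R^d$ and weights $w_i>0$ that add up to one. The Gaussian system of \cite{source} is the case $d=1$, $N=2$, $w_1=w_2$, $v_1=-v_2$. Section 2 gives a sharp upper bound and a lower bound for the complexity of (\ref{system}). It then treats symmetric systems, two Gaussians, and two non-Gaussian packets. Section 3 collects the conclusions.

\section{Complexity in Traveling Densities}

The LMC complexity \cite{lmc}, in its continuous version \cite{catalan}, is
\[
C=e^{S}D,\qquad S=-\int\rho\ln\rho,\qquad D=\int\rho^2 .
\]
A single Gaussian has complexity $C_G=(e/2)^{d/2}$. We also use the R\'enyi entropies $S_p(\rho)=(1-p)^{-1}\ln\int\rho^p$, with $S_1=S$, and we write $\KL(\cdot\|\cdot)$ for the relative entropy.

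Since $C$ is invariant under invertible affine maps, we may replace (\ref{system}) by
\[
\rho=\sum_i w_ig_i,\qquad g_i(x)=g(x-a_i),\qquad a_i=v_it/\sigma .
\]
The centers $a_i$ are arbitrary in Section 2.1, so its results apply to every finite Gaussian mixture with a common covariance. We assume throughout that the centers do not all coincide. The overlaps, and their arithmetic and geometric means, are
\[
K_{ij}=\frac{\int g_ig_j}{\int g^2}=e^{-|a_i-a_j|^2/4},\qquad
u_i=\sum_jK_{ij}w_j,\qquad
\bar u=\sum_iw_iu_i,\qquad
\hat u=\prod_iu_i^{w_i}.
\]
Let $I=S(\rho)-S(g)$ be the entropy gain. It equals the mutual information between the label $i$ and the position $x$. As $D(\rho)=\bar u\,D(g)$, we have
\begin{equation}
C=C_G\,e^{I}\,\bar u .
\label{factor}
\end{equation}

\subsection{General Gaussian case}

\begin{theorem}\label{main}
For all $d$, $N$, weights and centers,
\begin{equation}
\bar u^{\,1/e}\;\le\;\frac{C}{C_G}\;<\;\Big(\frac{\bar u}{\hat u}\Big)^{2}.
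\label{mainbound}
\end{equation}
In the upper bound, neither the constant $C_G$ nor the exponent $2$ can be lowered.
\end{theorem}

We obtain this from an inequality for the entropy alone. Define
\begin{equation}
T=\min_{\pi}\sum_{i,j}\pi_{ij}\Big[\ln\frac{\pi_{ij}}{w_iw_j}+\frac{|a_i-a_j|^2}{4}\Big],
\label{T}
\end{equation}
where $\pi$ runs over the probability matrices whose two marginals equal $w$. This is the entropic cost of transporting the centers onto themselves \cite{feydy}. It is a Lagrangian form of the self-coupling rate--distortion function used in the theory of Gaussian suprema \cite{liu,zadik}.

\begin{theorem}\label{entropy}
For all $d$, $N$, weights and centers,
\[
(1-e^{-1})\,T\le I<T,\qquad -\ln\bar u\le T\le\ln\bar u-2\ln\hat u .
\]
The inequality $I<T$ fails if the coefficient $1/4$ in (\ref{T}) is lowered.
\end{theorem}

The main point is $I<T$. To prove it we move the R\'enyi order from $1$ to $2$, readjusting the weights along the way. Differentiating in the exponent and applying a logarithmic Sobolev inequality is the method of Gross \cite{gross}. We need his inequality in the following form. If $\varphi$ is a Gaussian density with covariance $p^{-1}\mathrm{Id}$ and $q$ is a smooth positive probability density, then
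\begin{equation}
\KL(q\|\varphi)\le\frac1{2p}\int q\,\Big|\nabla\ln\frac q\varphi\Big|^2 .
\label{lsi}
\end{equation}
When the right side is finite, equality holds only if $\nabla\ln(q/\varphi)$ is constant \cite{carlen}.

\begin{lemma}\label{key}
Let $\nu$ be a probability vector with positive entries, and let $p>0$, $p\ne1$. Put
\[
\rho_\nu=\sum_i\nu_ig_i,\qquad M=\int\rho_\nu^p,\qquad
m_i=\frac{\nu_i}{M}\int g_i\,\rho_\nu^{p-1}.
\]
Then $m$ is a probability vector, and
\[
\frac{\partial}{\partial p}\big[S_p(\rho_\nu)-S_p(g)\big]>-\frac{\KL(m\|\nu)}{(p-1)^2}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\rho=\rho_\nu^p/M$. Direct differentiation gives
\[
\partial_pS_p(\rho_\nu)=-\frac{\KL(\tilde\rho\|\rho_\nu)}{(p-1)^2},\qquad
\partial_pS_p(g)=-\frac{\Delta}{(p-1)^2},\qquad
\Delta=\frac d2\Big(\ln p-1+\frac1p\Big).
\]
So we must show that $\KL(\tilde\rho\|\rho_\nu)<\KL(m\|\nu)+\Delta$.

Give the pair $(i,x)$ the law $P(i,x)=\nu_ig_i(x)\rho_\nu(x)^{p-1}/M$, and let $\E$ denote expectation under $P$. The marginals of $P$ are $m$ and $\tilde\rho$. Given $i$, the position has a density $q_i$ proportional to $g_i\rho_\nu^{p-1}$. Since $P/(\nu_ig_i)=\tilde\rho/\rho_\nu$, the chain rule gives
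\begin{equation}
\KL(\tilde\rho\|\rho_\nu)=\KL(m\|\nu)+\sum_im_i\,\KL(q_i\|g_i).
\label{chain}
\end{equation}

Given $x$, the label has probabilities $\nu_ig_i(x)/\rho_\nu(x)$. Put $b(x)=\E[a_i\mid x]$ and $V=\E|a_i-b(x)|^2$. Differentiating these probabilities, we find
\[
\nabla\ln\rho_\nu=b(x)-x,\qquad
\nabla\cdot b(x)=\E\big[\,|a_i-b(x)|^2\bigm|x\,\big]>0 .
\]
The field $b$ and its derivatives are bounded, and $\tilde\rho$ has Gaussian decay. Using $\nabla\tilde\rho=p(b-x)\tilde\rho$ and integrating by parts,
\[
p\,\E|x-b(x)|^2=\int\tilde\rho\;\nabla\cdot(x-b)=d-V .
\]
The vector $a_i-b(x)$ has conditional mean zero given $x$. Therefore
\begin{equation}
\E|x-a_i|^2=\frac{d-V}{p}+V=\frac dp+\frac{p-1}{p}\,V .
\label{second}
\end{equation}

Let $\varphi_i$ be the Gaussian density with mean $a_i$ and covariance $p^{-1}\mathrm{Id}$. Then
\[
\nabla\ln\frac{q_i}{\varphi_i}=(p-1)\big(b(x)-a_i\big),\qquad
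\ln\frac{\varphi_i}{g_i}=\frac d2\ln p-\frac{p-1}{2}|x-a_i|^2 .
\]
The first expression is bounded and is not constant, because $\nabla\cdot b>0$. Hence (\ref{lsi}) is strict for each pair $q_i,\varphi_i$. Together with (\ref{second}), it yields
\begin{align*}
\sum_im_i\KL(q_i\|g_i)
&=\sum_im_i\KL(q_i\|\varphi_i)+\frac d2\ln p-\frac{p-1}{2}\,\E|x-a_i|^2\\
&<\frac{(p-1)^2}{2p}V+\frac d2\ln p-\frac{(p-1)d}{2p}-\frac{(p-1)^2}{2p}V=\Delta .
\end{align*}
The two terms in $V$ cancel exactly, and (\ref{chain}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{entropy}]
{\it Step 1: a monotone quantity.} For $p>1$ and positive probability vectors $\nu$, put
\[
\Phi(p,\nu)=S_p(\rho_\nu)-S_p(g)-\frac{p}{p-1}\,\KL(w\|\nu),\qquad
\Psi(p)=\sup_\nu\Phi(p,\nu).
\]
We have $0\le S_p(\rho_\nu)-S_p(g)\le\ln N$. The first inequality is Minkowski's, and the second follows from $\rho_\nu^p\ge\sum_i\nu_i^pg_i^p$ and $\sum_i\nu_i^p\ge N^{1-p}$. Thus $\Phi(p,w)\ge0$, whereas $\Phi(p,\nu)<0$ if $\KL(w\|\nu)>\ln N$. The supremum is therefore attained in a compact subset of the open simplex that does not depend on $p$. In particular, $\Psi$ is continuous.

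At a maximizer $\nu$, the Lagrange conditions read
\[
\nu_i\frac{\partial\Phi}{\partial\nu_i}=\frac{p}{p-1}(w_i-m_i)=\lambda\nu_i .
\]
Summing over $i$ gives $\lambda=0$, so $m=w$. By Lemma \ref{key}, at this point
\[
\partial_p\Phi(p,\nu)>\frac{\KL(w\|\nu)-\KL(m\|\nu)}{(p-1)^2}=0 .
\]
Hence $\Psi(p')\ge\Phi(p',\nu)>\Psi(p)$ for every $p'$ slightly larger than $p$. On any closed interval the continuous function $\Psi$ can then attain its maximum only at the right endpoint, so it is strictly increasing. Since $\Psi(p)\ge\Phi(p,w)$, and $\Phi(p,w)\to I$ as $p\downarrow1$, we obtain
\[
I\le\Psi(3/2)<\Psi(2).
\]

{\it Step 2: $\Psi(2)=T$.} This is the usual duality of entropic transport \cite{feydy}. We have
\begin{equation}
\Phi(2,\nu)=-\ln(\nu^\top K\nu)-2\,\KL(w\|\nu).
\label{dual}
\end{equation}
Let $\pi^\nu_{ij}=\nu_i\nu_jK_{ij}/\nu^\top K\nu$. For every $\pi$ with marginals $w$, the sum in (\ref{T}) equals $\Phi(2,\nu)+\KL(\pi\|\pi^\nu)$. Hence $T\ge\Psi(2)$. At a maximizer $\nu$ the marginals of $\pi^\nu$ are $m=w$, and the choice $\pi=\pi^\nu$ gives equality. This proves $I<T$.

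{\it Step 3: explicit bounds.} Taking $\nu=w$ in (\ref{dual}) gives $T\ge-\ln\bar u$. For the other direction, note that $K$ is a Gram matrix. The Cauchy--Schwarz and Jensen inequalities give
\[
(\nu^\top K\nu)\,\bar u\ge\Big(\sum_i\nu_iu_i\Big)^2,\qquad
\ln\sum_i\nu_iu_i\ge\sum_iw_i\ln\frac{\nu_iu_i}{w_i}=\ln\hat u-\KL(w\|\nu).
\]
Therefore $\Phi(2,\nu)\le\ln\bar u-2\ln\hat u$ for every $\nu$.

{\it Step 4: lower bound on $I$.} This step uses the posterior-sample coupling of Zadik \cite{zadik}. Draw $i$ with law $w$ and observe $y=\sqrt s\,a_i+\xi$, where $\xi$ is an independent standard Gaussian vector. Let $I(s)$ be the mutual information between $i$ and $y$, so that $I(0)=0$ and $I(1)=I$. The identity of Guo, Shamai and Verd\'u \cite{gsv} states that
\begin{equation}
I'(s)=\tfrac12\,\E\big|a_i-\E[a_i\mid y]\big|^2 .
\label{immse}
\end{equation}
Given $y$, draw a second label $j$ independently from the conditional law of $i$. Both labels have law $w$. Their mutual information is at most $I(s)$ by data processing, and $\E|a_i-a_j|^2=4I'(s)$. Using their joint law in (\ref{T}) gives $T\le I(s)+I'(s)$. We multiply by $e^s$ and integrate over $[0,1]$ to get $I\ge(1-e^{-1})T$.

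Substituting the bounds on $I$ into (\ref{factor}) now proves (\ref{mainbound}).

{\it Step 5: optimality.} Both $C/C_G$ and $\bar u/\hat u$ tend to $1$ as the centers merge, so $C_G$ cannot be lowered. Next take two packets at a fixed distance $r>0$, with weights $1-\epsilon$ and $\epsilon$, and put $\kappa=e^{-r^2/4}$. We have $I=\epsilon\,\KL(g_2\|g_1)-\KL(\rho\|g_1)$, and
\[
0\le\KL(\rho\|g_1)\le\int\frac{(\rho-g_1)^2}{g_1}=\epsilon^2(e^{r^2}-1).
\]
Up to terms $O(\epsilon^2)$, it follows that
\[
I=\frac{\epsilon r^2}{2},\qquad
\ln\bar u=-2\epsilon(1-\kappa),\qquad
\ln\hat u=-\epsilon\Big(1-\kappa+\frac{r^2}{4}\Big).
\]
With $\delta=r^2/4-1+\kappa>0$, this gives $\ln(C/C_G)=2\epsilon\delta+O(\epsilon^2)$ and $\ln(\bar u/\hat u)=\epsilon\delta+O(\epsilon^2)$. So the exponent $2$ is optimal. Finally, if $1/4$ is replaced by $c<1/4$ in (\ref{T}), the product coupling costs $2c\,\epsilon(1-\epsilon)r^2$, which is less than $I$ for small $\epsilon$.
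\end{proof}

We now compare Theorem \ref{entropy} with earlier estimates. The upper bound of Kolchinsky and Tracey \cite{kt} reads $I\le T_{KT}$ in our notation, where
\[
T_{KT}=-\sum_iw_i\ln\sum_jw_jK_{ij}^2 .
\]
We claim that $T\le T_{KT}$ always. By Step 2, the optimal coupling has the form $\pi_{ij}=w_iw_jc_ic_jK_{ij}$ with $c_i>0$, and then $T=\sum_iw_i\ln c_i^2$. Let $\phi_i=g_i/\|g\|_2$. The vectors $\sqrt{w_i}\,c_i\phi_i$ of $L^2(\R^d)$ have Gram matrix $\pi_{ij}/\sqrt{w_iw_j}$. This is similar to the stochastic matrix $\pi_{ij}/w_i$, so its largest eigenvalue is $1$. Hence $\sum_iw_ic_i^2\langle\phi_i,\phi\rangle^2\le1$ for every unit vector $\phi$. Taking $\phi=\phi_j$ and applying Jensen's inequality,
\[
T-T_{KT}\le\ln\sum_{i,j}w_iw_jc_i^2K_{ij}^2\le0 .
\]
The gain is a factor of two at small times. Indeed, as $t\to0$, equation (\ref{immse}) and Theorem \ref{entropy} show that $I$ and $T$ are both equivalent to $\frac14\sum_{i,j}w_iw_j|a_i-a_j|^2$, while $T_{KT}$ is equivalent to twice that sum.

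Before clipping, Lee's approximation \cite{lee} is $I\approx-\ln\hat u$. Theorem \ref{entropy} turns it into an upper bound after adding $\ln(\bar u/\hat u)$. By Step 5, no smaller multiple of this correction is enough.

The result can also be read in terms of communication. The cutoff rate of the signal set $\{a_i\}$ in unit Gaussian noise is $\max_\nu[-\ln\sum_{i,j}\nu_i\nu_je^{-|a_i-a_j|^2/8}]$, a classical lower bound for its capacity $\max_wI$ \cite{gallager}. By (\ref{dual}), $I<\max_\nu[-\ln\nu^\top K\nu]$. So the capacity of every finite signal set is at most its cutoff rate at twice the signal-to-noise ratio.

\subsection{Symmetric Gaussian case}

Call the system {\it balanced} if the overlap $u_i$ is the same for all packets. This holds at all times if the weights are equal and every velocity has the same list of distances to the others. The main examples are the orbits of finite groups of orthogonal maps, such as two opposite velocities or the vertices of a regular polytope.

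\begin{corollary}\label{symmetric}
Every balanced system satisfies
\[
N^{-1/e}\,C_G\le C<C_G .
\]
If the weights are equal and the velocities form an orbit of a finite group of orthogonal maps, then also, for $t\neq0$ and $0<p<p'$,
\begin{equation}
S_p(\rho)-S_{p'}(\rho)<S_p(g)-S_{p'}(g).
\label{renyi}
\end{equation}
\end{corollary}

\begin{proof}
In a balanced system $\hat u=\bar u\ge\sum_iw_i^2\ge1/N$, so the first claim follows from Theorem \ref{main}. For an orbit, take $\nu=w$ in Lemma \ref{key}. By symmetry $m=w$ for every $p$. Hence $S_p(\rho)-S_p(g)$ has a positive derivative for $p\ne1$, and it is continuous at $p=1$.
\end{proof}

The exponential of the left side of (\ref{renyi}) is the generalized complexity of \cite{general}, so that whole family obeys the same law.

For distinct velocities with equal weights, $I\to\ln N$ and $\bar u\to1/N$ as $t\to\infty$. Thus a system that is balanced at all times starts at its strict maximum $C_G$, reaches a minimum at a finite time, and tends to $C_G$ again. This is the behavior seen for two packets in \cite{source}.

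The depth of the minimum can be a true power of $N$. Let $c_*<1$ be the least value of $C/C_G$ for two opposite packets of equal weight on the line. For the $N=2^d$ velocities $(\pm v,\dots,\pm v)$ the density is a product, and the least value of $C/C_G$ is $c_*^d=N^{-\log_2(1/c_*)}$.

Corollary \ref{symmetric} also applies without geometric symmetry. For arbitrary centers, choose the weights that minimize $D$ and discard the packets of weight zero. The Lagrange conditions say that the remaining system is balanced, so $C<C_G$.

\subsection{Two-Gaussian case}

For the system of \cite{source}, the full shape of the curve can be determined. Put $s=(vt/\sigma)^2$, so that the centers are $\pm\sqrt s$.

\begin{theorem}\label{two}
For $d=1$, $N=2$ and equal weights, the equation
\[
\cosh(s/2)\int g(x)\sech(\sqrt s\,x)\,dx=1
\]
has exactly one positive root $s_*$. The complexity is strictly decreasing for $0<s<s_*$ and strictly increasing for $s>s_*$.
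\end{theorem}

\begin{proof}
Let $\chi(s)$ be the integral above and let $L(s)=\cosh(s/2)\chi(s)$. Here $\rho(x)=e^{-s/2}g(x)\cosh(\sqrt s\,x)$. The conditional variance of the label $\pm1$ given $x$ is $\sech^2(\sqrt s\,x)$. So (\ref{immse}) gives $I'(s)=\frac12e^{-s/2}\chi(s)$. Since $\bar u=(1+e^{-s})/2$, equation (\ref{factor}) gives
\[
\frac{d\ln C}{ds}=\frac{e^{-s/2}\chi(s)}{2}-\frac1{1+e^s}=\frac{L(s)-1}{1+e^s}.
\]
From the Fourier transform $\sech y=\frac12\int\cos(\omega y)\sech(\pi\omega/2)\,d\omega$ we get
\[
\chi(s)=\frac12\int e^{-s\omega^2/2}\sech(\pi\omega/2)\,d\omega .
\]
By H\"older's inequality, $\ln\chi$ is convex. Hence $\ln L$ is strictly convex. Moreover $L(0)=1$ and $L'(0)=-1/2$. Restricting the integral defining $\chi$ to $|x|\le s^{-1/2}$ shows that $\chi(s)\ge{\rm const}\cdot s^{-1/2}$ for $s\ge1$, so $L(s)\to\infty$. It follows that $L-1$ has exactly one positive zero, where it changes from negative to positive.
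\end{proof}

The separation $2\sqrt{s_*}$ is the one located numerically at $2.91$ in \cite{source}.

\subsection{Non-Gaussian case}

Let now $f=e^{-W}$ be an even probability density on the line, and consider
\[
\rho=\tfrac12(f_++f_-),\qquad f_\pm(x)=f(x\mp a),\qquad a=vt>0 .
\]
In \cite{source,sequel} the complexity rises above its initial value for the rectangular and triangular profiles, but not for the Gaussian and exponential ones. The next result shows that, among exponential-power profiles, the change takes place exactly at the Gaussian.

\begin{theorem}\label{profiles}
(i) If $W$ is finite and convex, and has a concave derivative on $(0,\infty)$, then $C(\rho)<C(f)$ for all $a>0$.

(ii) If $f(x)$ is proportional to $e^{-|x|^\alpha}$ with $\alpha>2$, then $C(\rho)>C(f)$ for all sufficiently small $a>0$.
\end{theorem}

Part (i) covers the profiles $e^{-|x|^\alpha}$ with $1\le\alpha\le2$, as well as the logistic and hyperbolic secant profiles.

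\begin{proof}
Put
\[
k=\sqrt{f_+f_-},\qquad B=\int k,\qquad R=\frac{\int k^2}{\int f^2},\qquad
\tau=\frac{f_+-f_-}{f_++f_-}.
\]
The definitions of $S$ and $D$ give
\begin{equation}
\ln\frac{C(\rho)}{C(f)}=\int\rho\,\eta(\tau)+\ln\frac{1+R}{2},
\label{ratio}
\end{equation}
where
\[
\eta(\tau)=\frac{1+\tau}{2}\ln(1+\tau)+\frac{1-\tau}{2}\ln(1-\tau)
=\sum_{n\ge1}\frac{\tau^{2n}}{2n(2n-1)} .
\]

(i) We first bound the entropy term by the Bhattacharyya coefficient $B$, in the manner of \cite{arikan}. Write
\[
-\ln\Big(1-\frac{\tau^2}{2}\Big)-\eta(\tau)=\sum_{n\ge1}\beta_n\tau^{2n},\qquad
\beta_n=\frac1{n2^n}-\frac1{2n(2n-1)} .
\]
Here $\beta_1=0$, the coefficients $\beta_2,\beta_3$ are positive, and $\beta_n<0$ for $n\ge4$. Their sum is $\ln2-\ln2=0$. The series therefore equals $\sum_n\beta_n(\tau^{2n}-\tau^6)$, which is positive for $0<|\tau|<1$. Now let $z=k/\rho=\sqrt{1-\tau^2}$, so that $\int\rho z=B$. The function $\ln(1+z^2)$ is convex on $[0,1]$, and Jensen's inequality gives
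\[
\int\rho\,\eta(\tau)<-\int\rho\ln\frac{1+z^2}{2}\le-\ln\frac{1+B^2}{2}.
\]

By (\ref{ratio}), it remains to prove $R\le B^2$. The function $\bar W=-\ln k$ is even and convex. For $x>a$, the concavity of $W'$ gives
\[
\bar W'(x)=\tfrac12\big[W'(x+a)+W'(x-a)\big]\le W'(x).
\]
For $0<x<a$, concavity and $W'(0^+)\ge0$ give
\[
\bar W'(x)=\tfrac12\big[W'(a+x)-W'(a-x)\big]\le\tfrac12\big[W'(2x)-W'(0^+)\big]\le W'(x).
\]
So $k/f$ is nondecreasing on $(0,\infty)$. The even function $k/B-f$ has integral zero. Hence there is an $x_0$ such that it is nonpositive for $|x|<x_0$ and nonnegative for $|x|>x_0$. Since $h=k/B+f$ is nonincreasing in $|x|$,
\[
\int\Big(\frac{k^2}{B^2}-f^2\Big)=\int\Big(\frac kB-f\Big)\big(h-h(x_0)\big)\le0 .
\]
This is $R\le B^2$.

(ii) Let $F=\int fW'^2$ and $J=\int f^2W'^2\big/\int f^2$. The density proportional to $f^2$ is $f$ contracted by the factor $2^{1/\alpha}$, so $J=2^{2/\alpha-2}F$. As $a\to0$ we have $\tau/a\to W'$ and $\rho\to f$ pointwise. Since $\eta(\tau)\ge\tau^2/2$, Fatou's lemma gives $\liminf a^{-2}\int\rho\,\eta(\tau)\ge F/2$. Also
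\[
2(1-R)\int f^2=\int(f_+-f_-)^2\le4a^2\int f'^2 ,
\]
that is, $(1+R)/2\ge1-a^2J$. By (\ref{ratio}),
\[
\liminf_{a\to0}\frac1{a^2}\ln\frac{C(\rho)}{C(f)}\ge F\Big(\frac12-2^{2/\alpha-2}\Big),
\]
and the right side is positive for $\alpha>2$.
\end{proof}

\section{Conclusion}

The fall of complexity observed in \cite{source} for two crossing Gaussians holds for every balanced system of Gaussian packets, whatever their number and the dimension. For unbalanced systems, the complexity can exceed the Gaussian value by at most the factor $(\bar u/\hat u)^2$, and this exponent is optimal. Both facts follow from the entropy inequality $I<T$. For two Gaussians of equal weight the minimum is unique. For two packets with profile $e^{-|x|^\alpha}$, $\alpha\ge1$, the complexity stays below its initial value at all later times if and only if $\alpha\le2$.

Two questions remain open. We do not know the best exponent in the lower bound $N^{-1/e}$, nor whether Theorem \ref{profiles}(i) extends to more than two packets.

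\end{document}
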